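\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bits}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Kt}{\mathsf{Kt}}
\newcommand{\rKt}{\mathsf{rKt}}
\newcommand{\nKt}{\mathsf{nKt}}
\newcommand{\rnKt}{\mathsf{rnKt}}
\newcommand{\pnKt}{\mathsf{pnKt}}
\newcommand{\SAT}{\mathsf{SAT}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\KtS}{\mathsf{Kt}^{\parallel\mathsf{SAT}}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\Low}{\mathsf{Low}}
\newcommand{\dens}{\mathsf{dens}}
\newcommand{\score}{\mathsf{score}}
\newcommand{\prBP}{\mathsf{pr}\text{-}\mathsf{BPTIME}}
\newcommand{\Gap}{\mathsf{Gap}\text{-}\mathsf{MrnKtP}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
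\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Symmetry of Information Fails for Nondeterministic Computations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Symmetry of Information (SoI) is known to fail for Levin's $\Kt$ complexity and for its
randomized version $\rKt$. Goldberg, Hu, Lu, Lyu, and Oliveira \cite{GHLLO26} asked whether it
survives in the presence of nondeterminism. They showed that it fails for $\nKt$ and $\rnKt$
unless the polynomial hierarchy collapses.

We answer their question without any assumption. SoI fails for each of $\nKt$, $\rnKt$, $\pnKt$,
and $\KtS$. It fails with every polylogarithmic error term, and more generally with every error
term $e(n)\ge\log n$ such that $e(2^{c\cdot e(n)})=o(n)$ for all constants $c$. As a consequence,
$\rnKt$ cannot be approximated within a polylogarithmic additive term in randomized
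quasi-polynomial time with parallel $\NP$ queries.

The main tool is a nondeterministic reconstruction procedure for the polynomials in the
interactive proof for $\mathsf{PSPACE}$. It works with a distinguisher that makes parallel $\NP$
queries, and it uses one short advice string for all layers of the proof.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

\subsubsection{Context and Motivation}

The theorem of Kolmogorov and Levin on \emph{Symmetry of Information} \cite{ZL70} says that
\[
\K(x,y)=\K(x)+\K(y\mid x)\pm O(\log n)
\]
for all $n$-bit strings $x$ and $y$. The nontrivial half is the lower bound on $\K(x,y)$. For a
complexity measure $\kappa$, we say that \emph{SoI holds for $\kappa$ with error $e(n)$} if, for
all large $n$ and all $x,y\in\bits^n$,
\[
\kappa(x,y)\ \ge\ \kappa(x)+\kappa(y\mid x)-e(n).
\]

Levin-style measures charge a description for its length plus the logarithm of its running time.
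Ronneburger \cite{Ron04} refuted SoI for the deterministic measure $\Kt$. Hu, Manor, and Oliveira
\cite{HMO26} refuted it for the randomized measure $\rKt$. The nondeterministic measure $\nKt$
\cite{AKRR11} and its probabilistic extensions $\rnKt$ and $\pnKt$ have been harder to understand,
because nondeterministic descriptions keep several properties of unbounded Kolmogorov complexity
\cite{HLO26}. This led Goldberg, Hu, Lu, Lyu, and Oliveira \cite{GHLLO26} to the problem that we
study here:
\begin{center}
\emph{Is information symmetric when descriptions may use nondeterminism?}
\end{center}

They found evidence on both sides. For $\rnKt$ and $\pnKt$, SoI holds on average over every
polynomial-time samplable distribution \cite[Theorem 1]{GHLLO26}. In the worst case, SoI with
logarithmic error for $\nKt$ or $\rnKt$ collapses the polynomial hierarchy
\cite[Theorem 4]{GHLLO26}; they report that Khrushchev independently obtained this collapse for
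$\nKt$. They also refuted SoI relative to an oracle, and refuted a version for $\nKt$ in which all
three terms are conditioned on an arbitrarily long string \cite[Theorems 3 and 10]{GHLLO26}. To our
knowledge, SoI itself had not been refuted for any of these measures, even with error $O(\log n)$.

\subsubsection{Summary of Contributions}

\begin{enumerate}
\item We prove unconditionally that SoI fails for $\nKt$, $\rnKt$, and $\pnKt$, with error terms
well beyond polylogarithmic. The proof also covers $\Kt$ with parallel $\SAT$ queries, another case
left open in \cite{GHLLO26}.
\item We obtain this from a general inequality. The complexity of a string computable in space $s$
is at most a constant times the length of its program plus the error of SoI at length $\poly(s)$.
\item Through the correspondence theorem of \cite{GHLLO26}, we derive an unconditional lower bound
for estimating $\rnKt$, and explicit constructions for dense properties decided with randomness and
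parallel $\NP$ queries.
\end{enumerate}

\subsection{Results}

\paragraph{Notions from Time-Bounded Kolmogorov Complexity.}
A nondeterministic program \emph{prints} $x$ if each of its paths outputs $x$ or the failure symbol
$\bot$, and some path outputs $x$. The measure $\nKt(x)$ is the minimum of
$|\Pi|+\lceil\log t\rceil$ over programs $\Pi$ that print $x$ in time $t$. In $\rnKt$ the program
also tosses coins, and in $\pnKt$ the program may be chosen after the coins. In $\KtS$ the program
is deterministic and asks one round of $\SAT$ queries. Section~\ref{s:prelim} has the formal
definitions. We write
\[
\cM=\{\nKt,\ \rnKt,\ \pnKt,\ \KtS\}.
\]

\subsubsection{Nondeterministic Computation is Asymmetric}

\begin{theorem}[Unconditional Failure of SoI]\label{t:main}
Let $\kappa\in\cM$. Let $e\colon\mathbb{N}\to\mathbb{N}$ satisfy $e(n)\ge\log n$ and
$e(2^{c\cdot e(n)})=o(n)$ for every constant $c\in\mathbb{N}$. Then for infinitely many $n$ there
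are $x,y\in\bits^n$ such that
\[
\kappa(x,y)\ <\ \kappa(x)+\kappa(y\mid x)-e(n).
\]
In particular, this holds for $e(n)=\lceil\log^a n\rceil$ and for
$e(n)=\lceil 2^{(\log\log n)^a}\rceil$, for every constant $a\ge1$.
\end{theorem}

Theorem~\ref{t:main} removes the assumption on the polynomial hierarchy from the result of
\cite{GHLLO26}, and it removes the side information from their Theorem 10. It also shows that the
SoI hypotheses of their Theorems 2, 4, and 5 are false.

We prove a more precise statement, which locates a violation at one of two lengths. Define the
\emph{asymmetry} of $\kappa$ at length $n$ by
\[
A_\kappa(n)=\max\Big\{\lceil\log n\rceil,\ \max_{x,y\in\bits^n}
\big(\kappa(x)+\kappa(y\mid x)-\kappa(x,y)\big)\Big\}.
\]

\begin{theorem}[Asymmetry at One of Two Lengths]\label{t:two}
There is a constant $c\in\mathbb{N}$ such that, for every $\kappa\in\cM$, every large enough $n$,
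and every $N\ge 2^{c\cdot A_\kappa(n)}$, we have $A_\kappa(N)\ge n/c$.
\end{theorem}

\subsubsection{Symmetry Compresses Space-Bounded Computations}

Most of the work goes into the next result.

\begin{theorem}[Complexity of Space-Bounded Outputs]\label{t:space}
There is a constant $c$ such that the following holds for every $\kappa\in\cM$ and every large
enough $s$. Let $\Pi$ be a deterministic program that outputs $x$ in space $s$, where the program
and the output count towards the space. Then, for every $N\ge s^c$,
\[
\kappa(x)\ \le\ c\cdot\big(|\Pi|+A_\kappa(N)\big).
\]
\end{theorem}

\subsubsection{Unconditional Consequences: Lower Bounds and Explicit Constructions}

Let $\Gap[s_1,s_2]$ be the problem of distinguishing $\rnKt(x)\le s_1(|x|)$ from
$\rnKt(x)\ge s_2(|x|)$. The superscript $\parallel\!\NP$ denotes one round of parallel $\NP$
queries.

\begin{corollary}[Hardness of $\rnKt$ and Explicit Constructions]\label{c:lb}
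For every constant $a\ge1$ the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item $\Gap[n-\log^a n,\,n-1]\notin\prBP[2^{\log^a n}]^{\parallel\NP}$.
\item Let $(\mathcal{YES},\mathcal{NO})\in\prBP[2^{\log^a n}]^{\parallel\NP}$ satisfy
$|\mathcal{YES}\cap\bits^n|\ge2^{n-1}$ for all $n$. Then infinitely many $x\notin\mathcal{NO}$ have
$\rnKt(x)<|x|-\log^a|x|$.
\end{enumerate}
\end{corollary}

Theorem 7 of \cite{GHLLO26} shows that either Item (i) or a certain lower bound for
$\mathsf{MKtP}$ is true, without determining which. Earlier constructions handle dense properties in
$\mathsf{BPP}$ \cite{OS17} and in $\mathsf{coAM}$ \cite{CLL25}. Item (ii) covers a larger class of
properties, but the descriptions it gives are much longer.

\paragraph{Limitations.}
Theorem~\ref{t:main} gives violations at infinitely many lengths, not at all large lengths. Its
condition on $e$ is of half-exponential type and excludes $e(n)=n^{\varepsilon}$. Whether SoI fails
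with polynomial or linear error remains open.

\section{Techniques}\label{s:tech}

\paragraph{The obstacle.}
Ronneburger's argument \cite{Ron04}, in the iterated form used in \cite{HLO24,GHLLO26}, builds
$k$-bit strings $w_1,\dots,w_B$, each complex given the earlier ones. SoI forces the concatenation
to have complexity $\Omega(Bk)$. A deterministic search finds all the strings in time
$B\cdot2^{O(k)}$, and so pays $O(k)$ only once.

A nondeterministic search cannot confirm that a string has no short description. It can do so when
told how many short descriptions there are, but this advice costs as many bits as the round gains.
Our goal is a round that gains $\Omega(k)$ bits, takes time $2^{O(k)}$, and uses only $O(k/B)$ bits
of advice.

\paragraph{Compressing space-bounded computations (Theorem \ref{t:space}).}
Cut a $k$-bit string into $B$ blocks of length $b=k/B$, where $b$ is a constant times the error of
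SoI. If each block is complex given everything before it, then SoI makes the whole string complex.
This condition can be tested in time $2^{O(b)}$ with parallel $\NP$ queries. Similar uses of chain
rules appear in \cite{KK26,HMO26,GHLLO26}.

Our candidates for passing the test come from the computation of $x$. Arithmetization
\cite{Sha92,She92,TV07} gives polynomials $f_0,\dots,f_d$, where $f_0$ is easy, each $f_i$ reduces
to $f_{i-1}$, and $f_d$ encodes $x$. We combine $f_0,\dots,f_j$ into one polynomial $F_j$. A
generator $g_j$ outputs a $k$-bit hash of a random value of $F_j$.

The reconstruction lemma says that if $g_j$ fails the test, then $f_0,\dots,f_{j+1}$ can be
evaluated in nondeterministic time $2^{O(k)}$ with $O(b)$ bits of advice. So the \emph{first}
generator that passes is cheap to compute, and it provides the round that we wanted. SoI does not
allow $B$ such rounds. Hence at some point every generator fails, and then $x$ itself is cheap.

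Climbing through the layers until a generator succeeds is an idea from uniform hardness versus
randomness \cite{IW01,TV07,CT21}; see also the win-win analysis of \cite{CLL25}. In those
bootstrapping arguments, a circuit for each layer is learned from the previous one. As
\cite[Appendix B]{GHLLO26} explains, this makes the $\NP$ queries adaptive. We do no learning, and
we never build a circuit for a layer.

\paragraph{Reconstruction with short advice.}
A normal form for parallel queries \cite{KSW87,Bei91} replaces the test by a single $\NP$ predicate.
The advice gives a threshold that separates its acceptance probabilities on $g_j$ and on random
strings. Approximate counts were used as advice in \cite{FF93,BLM05}. Our threshold is too coarse to
determine the predicate at all the points that we query, so a path may hide some accepted points.
Decoding along a random curve \cite{STV01,TV00} still yields a short list of candidates for a value
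of $F_j$, with one of two guarantees.
\begin{itemize}
\item If the predicate prefers $g_j$, then all lists lie in one small set that the path cannot
influence. This resembles the resilience property in \cite{MV05,GST03}.
\item If the predicate prefers random strings, then a path may insert false candidates, but it
cannot remove the true one.
\end{itemize}
Either guarantee lets us prune the lists by downward self-reduction, in the manner of
\cite{CH89,CPS99}. All layers are restrictions of the single polynomial $F_j$, so one threshold and
one guarantee serve them all. This keeps the advice at $O(b)$ bits, however large $d$ is.

The reconstruction is randomized, while $\nKt$ has no coins. We store the coins in the string being
described, and then use SoI to subtract them. Other derandomization consequences of chain rules
appear in \cite{KK26}.

\paragraph{Failure of SoI (Theorems \ref{t:main} and \ref{t:two}).}
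Under SoI, a string of complexity $\Omega(n)$ can be assembled from short blocks by exhaustive
search in space $2^{O(A_\kappa(n))}$. We apply Theorem~\ref{t:space} to this string.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and Computational Model}

Logarithms are in base $2$, and $uv$ denotes concatenation. We use the model of \cite{GHLLO26}.
Programs run on a fixed universal multi-tape machine, whose simulation overhead is a
polylogarithmic factor. A fixed machine with advice $\alpha$ is a program of length
$|\alpha|+O(\log(|\alpha|+2))$. The conditional string, the nondeterministic guess, and the random
string are on separate tapes. A program that runs for $t$ steps sees only the first $t$ bits of its
guess and of its random string. Pairs are encoded in any standard polynomial-time way.

\subsection{Time-Bounded Kolmogorov Complexity}

A program $\Pi$ \emph{prints $x$ on $(u;R)$ in time $t$} if, with conditional string $u$ and random
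string $R$, it halts within $t$ steps with output $x$ or $\bot$ for every guess in $\bits^t$, and
it outputs $x$ for some guess. Let $\nKt(x\mid u;R)$ be the minimum of $|\Pi|+\lceil\log t\rceil$
over such pairs $(\Pi,t)$. We omit $u$ or $R$ when it is empty. Define
\begin{align*}
\rnKt(x\mid u)&=\min\Big\{|\Pi|+\lceil\log t\rceil:\
 \Pr_{R\in\bits^t}[\Pi\text{ prints $x$ on $(u;R)$ in time }t]\ge\tfrac23\Big\},\\
\pnKt(x\mid u)&=\min\Big\{m:\ \Pr_{R\in\bits^{2^m}}[\nKt(x\mid u;R)\le m]\ge\tfrac23\Big\}.
\end{align*}
Finally, $\KtS(x\mid u)$ is the minimum of $|\Pi|+\lceil\log t\rceil$ over deterministic programs
that output $x$ from $u$ in time $t$ with one round of parallel $\SAT$ queries. We call $\nKt$ and
$\KtS$ \emph{coin-free}.

\subsection{Technical Results}

Let $\F$ be a field of size $q=2^\beta$, identified with $\bits^\beta$ by an
$\F_2$-linear bijection. Such a field can be constructed in time $\poly(q)$. For $k\le\beta$ and
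$a,v\in\F$, let $h_a(v)$ be the first $k$ bits of $av$. Distinct elements collide under $h_a$ with
probability $2^{-k}$ over $a$, so the following applies.

\begin{lemma}[Leftover Hash Lemma \cite{ILL89}]\label{l:lhl}
Let $V\subseteq\F$ be nonempty. For independent uniform $a\in\F$ and $v\in V$, the pair
$(a,h_a(v))$ is within statistical distance $\frac12\sqrt{2^k/|V|}$ of uniform on
$\F\times\bits^k$.
\end{lemma}

\begin{lemma}[Polynomial Reconstruction \cite{Sud97,GS99}; see also \cite{STV01}]\label{l:sudan}
Consider a set of at most $P$ points in $\F\times\F$, and let $\Delta\ge1$ and
$J\ge2\sqrt{\Delta P}$. At most $2P/J$ polynomials of degree at most $\Delta$ pass through $J$ or
more of the points. They can be listed in deterministic time $\poly(P,q)$.
\end{lemma}

The next lemma is the standard arithmetization of polynomial space. We include the construction
because we need constant individual degree.

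\begin{lemma}[Arithmetization; following \cite{Sha92,She92}]\label{l:arith}
Let $\Pi$ output $x$ in space $s$, as in Theorem~\ref{t:space}. There are integers
$\nu,d\le\poly(s)$ such that, for every field $\F$ of size $2^\beta$, there are polynomials
$f_0,\dots,f_d\in\F[z_1,\dots,z_\nu]$ of degree at most $3$ in each variable with the following
properties.
\begin{enumerate}[label=(\alph*)]
\item $f_0$ can be evaluated efficiently.
\item For each $i\ge1$ there is a coordinate $v_i$ such that $f_i(z)$ can be computed efficiently
from $z$, $f_{i-1}(z[v_i\leftarrow0])$, and $f_{i-1}(z[v_i\leftarrow1])$.
\item Each bit of $x$ is the value of $f_d$ at an efficiently computable point.
\end{enumerate}
Here $z[v\leftarrow\tau]$ is $z$ with coordinate $v$ replaced by $\tau$. ``Efficiently'' means
uniformly in time $\poly(s,\beta)$, given $\Pi$, $s$, $|x|$, and the field. The numbers $\nu,d,v_i$
are also efficiently computable.
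\end{lemma}

\begin{proof}
By \cite{SM73}, we can build in time $\poly(s)$ a prenex quantified Boolean formula whose free
variables encode a position and whose value is the bit of $x$ at that position. By adding innermost
existential variables, we make its matrix a CNF in which each variable occurs at most three times.
(Introduce a variable for each gate. Then replace the occurrences of each variable by fresh copies,
tied to the original by a cycle of implications.) Let $f_0$ be the product of the usual clause
polynomials.

Write $f^0$ and $f^1$ for the restrictions of $f$ to $z_v=0$ and $z_v=1$. Process the quantifiers
from the inside out. For each quantifier, first apply $f\mapsto(1-z_v)f^0+z_vf^1$ for every
coordinate $v$ in turn. This makes the polynomial multilinear and preserves its values at Boolean
points. Then, on the quantified coordinate, apply $f\mapsto f^0f^1$ for $\forall$ or
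$f\mapsto f^0+f^1-f^0f^1$ for $\exists$. Let $f_i$ be the result of the first $i$ operations. No
individual degree exceeds $3$, and $f_d$ agrees with the formula at Boolean points.
\end{proof}

\section{Useful Results About Nondeterministic Kolmogorov Complexity}

From now on we fix $\kappa\in\cM$ and write $A=A_\kappa$.

\subsection{Basic Properties}

\begin{lemma}\label{l:basic}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $\Gamma$ prints $x$ in time $t$ with probability at least $2/3$, and uses no
random string if $\kappa$ is coin-free. Then $\kappa(x)\le|\Gamma|+O(\log(t+|\Gamma|))$.
\item Let $x,x',u,u'$ have length $O(n)$. Suppose that fixed polynomial-time algorithms with
$O(\log n)$ bits of advice compute $x'$ from $x$ and $u$ from $u'$. Then
$\kappa(x'\mid u')\le\kappa(x\mid u)+O(\log n)$.
\item There are sets of strings $\Low_m(u;\rho)$ of size less than $2^{m+1}$ such that
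\[
\kappa(v\mid u)\le m\quad\Longrightarrow\quad\Pr_\rho[v\in\Low_m(u;\rho)]\ge\tfrac23 .
\]
Here $\rho$ is empty if $\kappa$ is coin-free, and uniform in $\bits^{2^m}$ otherwise. Membership of
$v$ is decidable in time $\poly(2^m,|u|,|v|)$ with one round of parallel $\SAT$ queries.
\item For every $u$, at most $3\cdot2^m$ strings $v$ have $\kappa(v\mid u)\le m$. In particular, a
uniform string $v$ of any given length has $\kappa(v\mid u)>|v|-10$ with probability at least
$0.99$.
\item The predicate $\kappa(v\mid u)\le m$ is decidable in space $\poly(2^m,|u|,|v|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\KtS$, ask in parallel, for each $i\le t$ and each bit value, whether some path outputs a
string with that value in position $i$. The other cases follow from the definitions.

(b) Compute $u$, simulate an optimal program, and transform its output unless it is $\bot$. For
$\pnKt$, do this separately for each random string. The optimal running time is $2^{O(n)}$, so the
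simulation overhead adds $O(\log n)$ to the logarithm of the time.

(c) If $\kappa$ is coin-free, take $\{v:\kappa(v\mid u)\le m\}$. Otherwise take
$\{v:\nKt(v\mid u;\rho)\le m\}$. Each program contributes at most one string, and the implication
follows from the definitions. To decide membership, consider all $(\Pi,t)$ with
$|\Pi|+\lceil\log t\rceil\le m$. For $\KtS$, run them all and submit their queries together.
Otherwise ask two queries for each pair: whether some path outputs $v$ within $t$ steps, and whether
some path fails to output $v$ or $\bot$ within $t$ steps.

(d) By (c), the number of such strings is at most $\frac32\cdot2^{m+1}$.

(e) Enumerate all programs, time bounds, random strings, guesses, and $\SAT$ assignments. Each of
these, and each counter needed, has $\poly(2^m)$ bits.
\end{proof}

\subsection{A Chain Rule and the Removal of Short Random Strings}

\begin{lemma}[Chain Rule]\label{l:chain}
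There is an integer constant $C_0\ge10$ such that, with $E(n)=C_0\cdot A(n)$, all $n\ge2$ and all
strings $u,v$ of length at most $n$ satisfy
\[
\kappa(uv)\ \ge\ \kappa(u)+\kappa(v\mid u)-E(n).
\]
\end{lemma}

\begin{proof}
Pad $u$ and $v$ with zeros to $n$-bit strings $x$ and $y$. Up to $O(\log n)$,
Lemma~\ref{l:basic}(b) gives $\kappa(x,y)\le\kappa(uv)$, $\kappa(u)\le\kappa(x)$, and
$\kappa(v\mid u)\le\kappa(y\mid x)$. Now use the definition of $A(n)$ and the bound
$A(n)\ge\log n$.
\end{proof}

A \emph{procedure} is a nondeterministic program with two independent uniform random strings. The
\emph{short} string $\gamma$ has a specified length $Z$. The \emph{long} string $R$ is limited only
by the running time, but it must be empty if $\kappa$ is coin-free. The procedure \emph{computes $X$
with error $\varepsilon$} if it prints $X$ with probability at least $1-\varepsilon$ over
$(\gamma,R)$.

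\begin{lemma}[Removing the Short Random String]\label{l:remove}
Suppose that a procedure $\Gamma$ computes $X$ in time $t$ with error $1/10$, and that
$|X|,Z\le N$. Then
\[
\kappa(X)\ \le\ |\Gamma|+E(N)+O(\log(t+|\Gamma|+N)).
\]
\end{lemma}

\begin{proof}
By Markov's inequality, for at least a $0.7$ fraction of the strings $\gamma$, the procedure prints
$X$ with probability at least $2/3$ over $R$. By Lemma~\ref{l:basic}(d), one such $\gamma$ has
$\kappa(\gamma\mid X)>Z-10$. A program that stores $\Gamma$ and $\gamma$ can print $X\gamma$. Lemmas
\ref{l:chain} and \ref{l:basic}(a) therefore give
\[
\kappa(X)+Z-10-E(N)\ \le\ \kappa(X\gamma)\ \le\ |\Gamma|+Z+O(\log(t+|\Gamma|+N)).\qedhere
\]
\end{proof}

\section{Reconstruction from a Test with Parallel $\NP$ Queries}\label{s:recon}

\subsection{The Test and the Generators}\label{ss:setup}

Fix $\Pi,x,s,N$ as in Theorem~\ref{t:space}, and let $\nu,d$ be given by Lemma~\ref{l:arith}. Let
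$B\ge2$ be an integer constant, to be chosen in Section~\ref{s:space}. \emph{The constants in
$O(\cdot)$ and $\poly(\cdot)$ do not depend on $B$}, and $s$ is large enough in terms of $B$. Set
\[
E=E(N)+|\Pi|,\qquad b=8E,\qquad k=Bb .
\]
Then $E\ge10$ and $N\le2^b$. We assume in this section that $E<s$.

\paragraph{The test.}
Write $w\in\bits^k$ as $w^1\cdots w^B$, with blocks of length $b$. For strings $u,\sigma$ with
$|u\sigma w|\le2^b$, let $D(u,\sigma,w,\rho)=1$ if
\[
w^i\notin\Low_{b/2}(u\sigma w^1\cdots w^{i-1};\rho)\qquad\text{for every }i\in\{1,\dots,B\},
\]
and let $D(u,\sigma,w,\rho)=0$ otherwise. By Lemma~\ref{l:basic}(c), $D$ is computable in time
$T=2^{c_1b}$ with one round of parallel $\SAT$ queries, for an absolute integer constant $c_1$.
Moreover, for all $u,\sigma,\rho$,
\begin{equation}\label{e:uniform}
\Pr_w[D(u,\sigma,w,\rho)=1]\ \ge\ 1-B\cdot2^{1-b/2}\ \ge\ 0.9 .
\end{equation}

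\paragraph{Parameters.}
Define
\[
\eta=\frac1{512\,T},\qquad L=\frac{2^{k+1}}{\eta^3},\qquad q=2^\beta=2^{5b}L^4,
\]
\[
M=\nu+d+1,\qquad \Delta=6\nu+2,\qquad Y=(M+1)\beta,\qquad Z=(8M+1)\,d\beta .
\]
Then $\log(1/\eta)=O(b)$ and $k\le\beta=O(k)$. Since $E<s$ and $B\le s$, we have $\beta=O(s^2)$. So
if the constant $c$ in Theorem~\ref{t:space} is large enough, then $N\ge s^c$ implies
\begin{equation}\label{e:sizes}
\max\{\,s,\ d+1,\ \Delta,\ Z,\ |x|+B(Y+k)\,\}\ \le\ N\ \le\ 2^b .
\end{equation}
The \emph{global data} consist of $\Pi,s,|x|,b,B$. They take $O(b)$ bits and determine $D$ and all
the parameters in the two displays preceding \eqref{e:sizes}.

\paragraph{The generators.}
Let $\F$ have size $q$, and let $f_0,\dots,f_d$ be as in Lemma~\ref{l:arith}. For $0\le j\le d$,
define $F_j\colon\F^M\to\F$ by
\[
F_j(z,\lambda_0,\dots,\lambda_d)=\sum_{i=0}^{j}\lambda_if_i(z).
\]
Its total degree is at most $3\nu+1$. For $i\le j$ we have $f_i(z)=F_j(z,\mathbf{e}_i)$, where
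$\mathbf{e}_i$ is the $i$-th unit vector. A \emph{seed} is a pair $\sigma=(y,a)\in\F^M\times\F$,
viewed as a $Y$-bit string. Define
\[
g_j(\sigma)=h_a(F_j(y))\in\bits^k .
\]
For a string $u$ with $|u|+Y+k\le N$, we say that $j$ \emph{passes at $u$} if
\[
\Pr_{\sigma,\rho}[D(u,\sigma,g_j(\sigma),\rho)=1]\ge0.8 ,
\]
and that it \emph{fails at $u$} otherwise. The goal of this section is the following lemma.

\begin{lemma}[Reconstruction]\label{l:recon}
There is a fixed procedure with the following property. Suppose that $j$ fails at $u$. Then there is
an advice string of $O(b)$ bits such that, given the global data, $u$, the advice, any
$i^*\le\min\{j+1,d\}$, and any $z\in\F^\nu$, the procedure computes $f_{i^*}(z)$ with error
$2^{-3b}$. It runs in time $2^{O(k)}$, and its short random string has length $Z$.
\end{lemma}

For the rest of the section, fix $u$ and $j$ such that $j$ fails at $u$.

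\subsection{From the Test to a Single $\NP$ Predicate}

Consider the at most $T$ queries that $D$ makes on a given input. For $0\le i\le T$, define two
predicates of that input.
\begin{itemize}
\item $S_i^-=1$ if at least $i+1$ of the queries are satisfiable.
\item $S_i^+=1$ if $S_i^-=1$, or if there is a set of exactly $i$ satisfiable queries such that $D$
accepts within $T$ steps when precisely these queries are answered ``yes''.
\end{itemize}
Both predicates have witnesses that can be checked in time $\poly(T)$. The difference $S_i^+-S_i^-$
is $1$ if exactly $i$ queries are satisfiable and $D$ accepts, and it is $0$ otherwise. Hence
$D=\sum_{i=0}^T(S_i^+-S_i^-)$.

By \eqref{e:uniform}, the acceptance probability of $D$ drops by more than $0.1$ when a uniform $w$
is replaced by $g_j(\sigma)$. There are at most $4T$ predicates. So for one of them, call it $S$,
the probabilities
\[
\mu_0=\Pr_{\sigma,w,\rho}[S(u,\sigma,w,\rho)=1]\qquad\text{and}\qquad
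\mu_1=\Pr_{\sigma,\rho}[S(u,\sigma,g_j(\sigma),\rho)=1]
\]
differ by more than $1/(40T)>8\eta$. Choose an integer multiple $\theta$ of $\eta$ such that
\begin{equation}\label{e:theta}
\min\{\mu_0,\mu_1\}+3\eta\ \le\ \theta\ \le\ \max\{\mu_0,\mu_1\}-3\eta .
\end{equation}
We are in the \emph{upward case} if $\mu_1>\mu_0$, and in the \emph{downward case} otherwise. The
advice in Lemma~\ref{l:recon} consists of the name of $S$, the number $\theta$, and the case. This
takes $O(b)$ bits.

\subsection{From the Predicate to Short Lists}

A \emph{table} is a family $\cS=(\cS_t)_{t\in\F\setminus\{0\}}$ of subsets of $\F\times\bits^k$. For
a polynomial $p\in\F[t]$, define
\[
\dens(\cS)=\Pr_{t,a,w}[(a,w)\in\cS_t],\qquad
\score(\cS,p)=\Pr_{t,a}[(a,h_a(p(t)))\in\cS_t],
\]
where $t\ne0$, $a$, and $w$ are uniform. Let
\[
\Lambda(\cS)=\big\{p:\ \deg p\le\Delta\ \text{ and }\ |\score(\cS,p)-\dens(\cS)|\ge2\eta\big\}.
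\]

\begin{lemma}\label{l:table}
Every table $\cS$ has $|\Lambda(\cS)|\le L$, and $\Lambda(\cS)$ can be computed from $\cS$ in
deterministic time $\poly(q)$.
\end{lemma}

\begin{proof}
For $t\neq0$ and $v\in\F$, let
\[
\delta_t(v)=\Pr_a[(a,h_a(v))\in\cS_t]-\Pr_{a,w}[(a,w)\in\cS_t],
\]
and let $V_t=\{v:|\delta_t(v)|\ge\eta\}$. Apply Lemma~\ref{l:lhl} separately to
$\{v:\delta_t(v)\ge\eta\}$ and to $\{v:\delta_t(v)\le-\eta\}$. Each has size at most
$2^k/(4\eta^2)$, so $|V_t|\le2^k/\eta^2$.

If $p\in\Lambda(\cS)$, then the average of $|\delta_t(p(t))|$ over $t$ is at least $2\eta$. Since
$|\delta_t|\le1$, we have $p(t)\in V_t$ for at least $J=\eta(q-1)$ values of $t$. There are at most
$P=(q-1)2^k/\eta^2$ points $(t,v)$ with $v\in V_t$. The condition $J\ge2\sqrt{\Delta P}$ is
equivalent to $q-1\ge4\Delta2^k/\eta^4$, which holds by \eqref{e:sizes} and the choice of $q$. Thus
Lemma~\ref{l:sudan} lists at most $2P/J=L$ polynomials, including all of $\Lambda(\cS)$. We discard
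the others by computing their scores.
\end{proof}

\begin{lemma}[Short Lists]\label{l:lists}
There is a procedure $\mathsf{List}$ that takes the global data, $u$, the advice, and a point
$y\in\F^M$. It runs in time $2^{O(k)}$ and uses $2M\beta$ short random bits. Each of its paths
outputs $\bot$ or a subset of $\F$ of size at most $L$, called a list.

For each $y$ and each choice of the random strings there is a set $W\subseteq\F$ with $|W|\le L$.
For each $y$, the following hold with probability at least $1-1/(\eta^2q)$.
\begin{enumerate}[label=(\roman*)]
\item Some path outputs a list that contains $F_j(y)$ and is a subset of $W$.
\item In the upward case, every list that is output is a subset of $W$.
\item In the downward case, every list that is output contains $F_j(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Read $\xi,\zeta\in\F^M$ from the short random string, and let $C(t)=y+t\xi+t^2\zeta$. For each
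$t\ne0$, read an independent $\rho_t$ from the long random string. If $\kappa$ is coin-free, every
$\rho_t$ is empty. Define a table $\cS$ and a set $W$ by
\[
\cS_t=\{(a,w):S(u,(C(t),a),w,\rho_t)=1\},\qquad W=\{p(0):p\in\Lambda(\cS)\}.
\]
The polynomial $p^*(t)=F_j(C(t))$ has degree at most $\Delta$, and $p^*(0)=F_j(y)$.

The pairs $(C(t),\rho_t)$ with $t\neq0$ are uniform and pairwise independent. So $\dens(\cS)$ and
$\score(\cS,p^*)$ are averages of $q-1$ pairwise independent variables in $[0,1]$, with means
$\mu_0$ and $\mu_1$ respectively. By Chebyshev's inequality, both are within $\eta$ of their means,
except with probability at most $2/(4\eta^2(q-1))\le1/(\eta^2q)$. Assume that both are.

The procedure guesses a table $\cS'$, together with a witness for $S$ for each element of each
$\cS'_t$. It outputs $\bot$ if some witness is invalid. The tables that survive this check are
exactly those with $\cS'_t\subseteq\cS_t$ for all $t$. For such a table,
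$\score(\cS',p)\le\score(\cS,p)$ for every $p$.

\emph{Upward case.} By \eqref{e:theta}, we have $\dens(\cS)\le\theta-2\eta$ and
$\score(\cS,p^*)\ge\theta$. The procedure guesses a polynomial $p$ of degree at most $\Delta$. It
outputs $\{p(0)\}$ if $\score(\cS',p)\ge\theta$, and $\bot$ otherwise. Whenever it outputs a list,
\[
\score(\cS,p)\ \ge\ \score(\cS',p)\ \ge\ \theta\ \ge\ \dens(\cS)+2\eta ,
\]
so $p\in\Lambda(\cS)$. This proves (ii). The path with $\cS'=\cS$ and $p=p^*$ gives (i).

\emph{Downward case.} By \eqref{e:theta}, we have $\dens(\cS)\ge\theta$ and
$\score(\cS,p^*)\le\theta-2\eta$. The procedure outputs $\{p(0):p\in\Lambda(\cS')\}$ if
$\dens(\cS')\ge\theta$, and $\bot$ otherwise. Whenever it outputs a list,
\[
\score(\cS',p^*)\ \le\ \score(\cS,p^*)\ \le\ \theta-2\eta\ \le\ \dens(\cS')-2\eta ,
\]
so $p^*\in\Lambda(\cS')$. This proves (iii). The path with $\cS'=\cS$ gives (i).

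A table has at most $q^22^k$ elements. The bounds on the list size and on the running time follow
from Lemma~\ref{l:table}.
\end{proof}

\subsection{From Short Lists to Exact Values}

\begin{proof}[Proof of Lemma~\ref{l:recon}]
Read $\tau_1,\dots,\tau_{i^*}\in\F$ from the short random string. Set $z^{(i^*)}=z$, and for
$i=i^*,\dots,1$ define
\[
z^{(i-1)}=z^{(i)}[v_i\leftarrow\tau_i],\qquad p_i(t)=f_{i-1}(z^{(i)}[v_i\leftarrow t]).
\]
Each $p_i$ has degree at most $3$ and satisfies $p_i(\tau_i)=f_{i-1}(z^{(i-1)})$. By
Lemma~\ref{l:arith}(b), the value $f_i(z^{(i)})$ can be computed from $z^{(i)}$, $p_i(0)$, and
$p_i(1)$.

Fix four distinct elements $t_1,\dots,t_4\in\F$. Since $i-1\le j$, we have
\[
p_i(t_\ell)=F_j(y_{i,\ell}),\qquad\text{where }\
y_{i,\ell}=(z^{(i)}[v_i\leftarrow t_\ell],\ \mathbf{e}_{i-1}).
\]
The procedure works as follows.
\begin{enumerate}
\item Run $\mathsf{List}$ on each point $y_{i,\ell}$, with fresh random bits and fresh guesses.
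Output $\bot$ if any call does.
\item For each $i$, interpolate to obtain the set $\cC'_i$ of polynomials of degree at most $3$
whose value at $t_\ell$ lies in the list for $y_{i,\ell}$, for $\ell=1,\dots,4$.
\item Evaluate $\alpha_0=f_0(z^{(0)})$ directly.
\item For $i=1,\dots,i^*$, output $\bot$ unless exactly one $p\in\cC'_i$ has
$p(\tau_i)=\alpha_{i-1}$. Otherwise compute $\alpha_i$ from $z^{(i)}$, $p(0)$, and $p(1)$ by the rule
in Lemma~\ref{l:arith}(b).
\item Output $\alpha_{i^*}$.
\end{enumerate}
Since $|\cC'_i|\le L^4\le q$, the time is $2^{O(k)}$. The number of short random bits is at most
$d\beta+4d\cdot2M\beta=Z$.

\emph{Good random strings.} Define $\cC_i$ in the same way as $\cC'_i$, but with the sets $W$ of
Lemma~\ref{l:lists} in place of the lists. Then $|\cC_i|\le L^4$, and $\cC_i$ does not depend on the
guesses. Call the random strings \emph{good} if all calls to $\mathsf{List}$ satisfy (i)--(iii), and
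\begin{equation}\label{e:separate}
p(\tau_i)\ne p_i(\tau_i)\qquad\text{for all $i$ and all }p\in\cC_i\setminus\{p_i\}.
\end{equation}
The set $\cC_i$ and the polynomial $p_i$ are determined by $\tau_{i+1},\dots,\tau_{i^*}$ and the
random bits of the calls. They are therefore independent of $\tau_i$. Distinct polynomials of degree
at most $3$ agree on at most three points. So the random strings are good except with probability at
most
\[
d\Big(\frac4{\eta^2q}+\frac{3L^4}q\Big)\ \le\ \frac{7dL^4}{q}\ =\ \frac{7d}{2^{5b}}\ \le\ 2^{-3b}.
\]
Fix good random strings.

\emph{No path gives a wrong answer.} Consider a path that does not output $\bot$. We show by
induction that $\alpha_i=f_i(z^{(i)})$. This holds for $i=0$. If it holds for $i-1$, then
$\alpha_{i-1}=p_i(\tau_i)$. In the upward case, $\cC'_i\subseteq\cC_i$ by (ii), so
\eqref{e:separate} forces the selected polynomial to be $p_i$. In the downward case,
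$p_i\in\cC'_i$ by (iii). It takes the value $\alpha_{i-1}$ at $\tau_i$, so by uniqueness it is the
selected polynomial. In both cases $\alpha_i$ is correct.

\emph{Some path gives an answer.} In each call to $\mathsf{List}$, take the path provided by (i).
Then $p_i\in\cC'_i\subseteq\cC_i$ for every $i$. By \eqref{e:separate} and induction on $i$, exactly
one polynomial qualifies in each iteration of Step 4.
\end{proof}

\section{Compressing Space-Bounded Computations: Proof of Theorem~\ref{t:space}}\label{s:space}

We use the notation of Section~\ref{ss:setup}. If $E\ge s$, then $\kappa(x)=O(s)=O(E)$ and we are
done. So assume that $E<s$.

\subsection{Iterative Construction of High-Complexity Strings}

We build strings $u_0,u_1,\dots$ in at most $B$ rounds, starting with the empty string $u_0$. In
round $r\ge1$, if every $j\in\{0,\dots,d\}$ fails at $u_{r-1}$, the construction is \emph{stuck} and
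stops. Otherwise let $j_r$ be the least index that passes at $u_{r-1}$. We choose a seed $\sigma_r$
as in the next claim, and set
\[
w_r=g_{j_r}(\sigma_r),\qquad u_r=u_{r-1}\sigma_rw_r .
\]
By \eqref{e:sizes}, all strings in this section have length at most $N$. So Lemma~\ref{l:chain}
applies to them with error $E(N)\le E$.

\begin{claim}\label{c:seed}
The seed $\sigma_r$ can be chosen so that
\begin{enumerate}[label=(\alph*)]
\item $\kappa(w_r^i\mid u_{r-1}\sigma_rw_r^1\cdots w_r^{i-1})>b/2$ for every $i\in\{1,\dots,B\}$;
\item $\kappa(\sigma_r\mid u_{r-1})>Y-10$;
\item $\kappa(\sigma_r\mid x\sigma_1\cdots\sigma_{r-1})>Y-10$.
\end{enumerate}
\end{claim}

\begin{proof}
If a seed violates (a), then by Lemma~\ref{l:basic}(c) the test rejects it with probability at least
$2/3$ over $\rho$. Since $j_r$ passes, the overall rejection probability is at most $0.2$. Hence at
most a $0.3$ fraction of the seeds violate (a). By Lemma~\ref{l:basic}(d), each of (b) and (c)
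excludes at most a $0.01$ fraction.
\end{proof}

\begin{claim}[Lower Bounds]\label{c:lower}
After $r$ completed rounds,
\[
\kappa(u_r)\ge r\,(Y+k/4)\qquad\text{and}\qquad
\kappa(x\sigma_1\cdots\sigma_r)\ge\kappa(x)+rY-k .
\]
\end{claim}

\begin{proof}
Apply Lemma~\ref{l:chain} once to append $\sigma_r$ to $u_{r-1}$, and once for each block of $w_r$.
Use (a) and (b), together with $b=8E$, $E\ge10$, and $B\ge2$. This gives
\[
\kappa(u_r)-\kappa(u_{r-1})\ \ge\ (Y-10-E)+B(b/2-E)\ \ge\ Y+2BE\ =\ Y+k/4 ,
\]
and the first bound follows. By (c) and Lemma~\ref{l:chain}, appending the seeds to $x$ adds at
least $Y-10-E$ per seed. The second bound follows because $r(10+E)\le2BE\le k$.
\end{proof}

\subsection{Short Descriptions}

\begin{claim}[Upper Bounds]\label{c:upper}
There is an integer constant $C_1\geq 1$, independent of $B$, such that the following holds after
$r$ completed rounds. We have $\kappa(u_r)\le rY+C_1k$. If the construction is stuck in round $r+1$,
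we also have $\kappa(x\sigma_1\cdots\sigma_r)\le rY+C_1k$.
\end{claim}

\begin{proof}
We describe a procedure for $u_r$. It stores the global data and the seeds
$\sigma_1,\dots,\sigma_r$. For each round $\ell\le r$ it also stores $j_\ell$. If $j_\ell>0$, then
$j_\ell-1$ fails at $u_{\ell-1}$ by minimality, and the procedure stores the corresponding advice
from Lemma~\ref{l:recon}. Its length is
\[
rY+O(Bb)=rY+O(k).
\]

Suppose that it has computed $u_{\ell-1}$, and write $\sigma_\ell=((z,\lambda),a)$. If $j_\ell=0$,
it evaluates $f_0(z)$ directly. Otherwise it evaluates $f_0(z),\dots,f_{j_\ell}(z)$ by
Lemma~\ref{l:recon}. It then forms
\[
w_\ell=h_a\Big(\sum_{i\le j_\ell}\lambda_if_i(z)\Big)
\]
and obtains $u_\ell$.

If the construction is stuck in round $r+1$, then $d$ fails at $u_r$. A second procedure stores the
advice for this failure as well. It computes $u_r$ as above, evaluates $f_d$ at the points that give
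the bits of $x$, and outputs $x\sigma_1\cdots\sigma_r$.

Each procedure makes at most $B(d+1)+|x|\le2^{2b+1}$ calls to Lemma~\ref{l:recon}, and it outputs
$\bot$ if any call does. All calls use the same random strings $(\gamma,R)$ and separate guesses.
The intended input of each call is fixed in advance and does not depend on $(\gamma,R)$. By a union
bound, except with probability $2^{2b+1}\cdot2^{-3b}\le1/10$, every call prints the correct value on
its intended input. In that event, induction on the calls shows that every path either outputs
$\bot$ or makes the intended calls and gets the correct values, and that some path does the latter.

So each procedure computes its target with error $1/10$ in time $2^{O(k)}$. Lemma~\ref{l:remove}
completes the proof, since $E(N)$ and $\log N$ are at most $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:space}]
Choose $B=8C_1$. If all $B$ rounds were completed, Claims \ref{c:lower} and \ref{c:upper} would give
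\[
BY+2C_1k\ =\ B(Y+k/4)\ \le\ \kappa(u_B)\ \le\ BY+C_1k ,
\]
which is impossible. So the construction gets stuck after some number $r<B$ of completed rounds. The
same two claims now give
\[
\kappa(x)+rY-k\ \le\ \kappa(x\sigma_1\cdots\sigma_r)\ \le\ rY+C_1k .
\]
Hence $\kappa(x)\le(C_1+1)k=8B(C_1+1)\big(C_0A(N)+|\Pi|\big)$. The theorem follows for a large enough
constant $c$.
\end{proof}

\section{Unconditional Failure of SoI: Proof of Theorems~\ref{t:main} and~\ref{t:two}}

The next lemma is Ronneburger's search \cite{Ron04}, run on short blocks.

\begin{lemma}[A Complex String in Small Space]\label{l:hard}
If $E(n)\le n/8$, then some deterministic program of length $O(\log n)$ outputs, in space
$2^{O(E(n))}$, a string $x$ with $\kappa(x)\ge n/6$.
\end{lemma}

\begin{proof}
Let $m=8E(n)\le n$ and $\ell=\lfloor n/m\rfloor\ge n/(2m)$. For $i=1,\dots,\ell$, let $x^i$ be the
lexicographically first $m$-bit string with
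\[
\kappa(x^i\mid x^1\cdots x^{i-1})>m/2 .
\]
It exists by Lemma~\ref{l:basic}(d). Let $x=x^1\cdots x^\ell$. Lemma~\ref{l:chain} gives
\[
\kappa(x)\ \ge\ \ell\,(m/2-E(n))\ =\ 3\ell m/8\ \ge\ 3n/16\ \ge\ n/6 .
\]
By Lemma~\ref{l:basic}(e), a program that stores $n$ and $m$ finds $x$ in space $\poly(2^m,n)$. This
is $2^{O(E(n))}$, because $E(n)\ge\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
Let $c$ be a large constant and let $N\ge2^{cA(n)}$. Then $A(N)\ge\log N\ge cA(n)$. If $E(n)>n/8$,
this already gives $A(N)\ge cn/(8C_0)\ge n/c$.

Otherwise, take the program of Lemma~\ref{l:hard}, with a space bound $s$ such that
$n\le s\le2^{O(A(n))}$. For large enough $c$, the length $N$ meets the requirement of
Theorem~\ref{t:space}. Therefore
\[
n/6\ \le\ \kappa(x)\ \le\ O(\log n+A(N))\ =\ O(A(N)),
\]
where the last step uses $\log n\le A(n)\le A(N)$. The hidden constant does not depend on $c$, so
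$A(N)\ge n/c$ when $c$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that only finitely many lengths have a violating pair. Then $A(n)\le e(n)$ for all large
$n$. Apply Theorem~\ref{t:two} with $N=2^{c\cdot e(n)}$. For all large $n$ we get
\[
e(2^{c\cdot e(n)})\ \ge\ A(N)\ \ge\ n/c ,
\]
contrary to the hypothesis on $e$.

For the two examples, $e(2^{c\cdot e(n)})$ is $O(\log^{a^2}n)$ and $2^{O((\log\log n)^{a^2})}$
respectively. Both are $o(n)$.
\end{proof}

\section{Lower Bounds and Explicit Constructions: Proof of Corollary~\ref{c:lb}}

We use the following part of the correspondence theorem of Goldberg et al. Nothing in the previous
sections depends on it.

\begin{theorem}[{\cite[Theorem 6]{GHLLO26}}]\label{t:corr}
The following statements are equivalent.
\begin{enumerate}
\item SoI holds for $\rnKt$ with error $\poly(\log n)$.
\item $\Gap[n-\poly(\log n),\,n-1]\in\prBP[n^{\poly(\log n)}]^{\parallel\NP}$.
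\item Some $(\mathcal{YES},\mathcal{NO})\in\prBP[n^{\poly(\log n)}]^{\parallel\NP}$ has
$|\mathcal{YES}\cap\bits^n|\ge2^{n-1}$, and $\mathcal{NO}$ contains every $n$-bit string $x$ with
$\rnKt(x)<n-\poly(\log n)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{c:lb}]
Statement 1 is false by Theorem~\ref{t:main}, so Statements 2 and 3 are false too. Item (i) follows
from the failure of Statement 2. A counterexample to Item (ii), changed on finitely many lengths,
would satisfy Statement 3.
\end{proof}

\begin{thebibliography}{GHLLO26}
\small

\bibitem[AKRR11]{AKRR11} E.~Allender, M.~Kouck\'y, D.~Ronneburger, and S.~Roy. The pervasive reach
of resource-bounded Kolmogorov complexity in computational complexity theory.
\emph{J. Comput. Syst. Sci.}, 77(1), 2011.

\bibitem[Bei91]{Bei91} R.~Beigel. Bounded queries to SAT and the Boolean hierarchy.
\emph{Theor. Comput. Sci.}, 84(2), 1991.

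\bibitem[BLM05]{BLM05} H.~Buhrman, T.~Lee, and D.~van Melkebeek. Language compression and
pseudorandom generators. \emph{Comput. Complex.}, 14(3), 2005.

\bibitem[CH89]{CH89} J.-Y.~Cai and L.~Hemachandra. Enumerative counting is hard.
\emph{Inf. Comput.}, 82(1), 1989.

\bibitem[CLL25]{CLL25} L.~Chen, J.~Li, and J.~Liang. Maximum circuit lower bounds for
exponential-time Arthur Merlin. In \emph{STOC}, 2025.

\bibitem[CPS99]{CPS99} J.-Y.~Cai, A.~Pavan, and D.~Sivakumar. On the hardness of permanent. In
\emph{STACS}, 1999.

\bibitem[CT21]{CT21} L.~Chen and R.~Tell. Hardness vs randomness, revised: Uniform, non-black-box,
and instance-wise. In \emph{FOCS}, 2021.

\bibitem[FF93]{FF93} J.~Feigenbaum and L.~Fortnow. Random-self-reducibility of complete sets.
\emph{SIAM J. Comput.}, 22(5), 1993.

\bibitem[GHLLO26]{GHLLO26} H.~Goldberg, J.~Hu, Z.~Lu, J.~Lyu, and I.~C.~Oliveira. Asymmetry and
complexity of nondeterministic computations. arXiv:2610.20188, 2026.

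\bibitem[GS99]{GS99} V.~Guruswami and M.~Sudan. Improved decoding of Reed--Solomon and
algebraic-geometry codes. \emph{IEEE Trans. Inf. Theory}, 45(6), 1999.

\bibitem[GST03]{GST03} D.~Gutfreund, R.~Shaltiel, and A.~Ta-Shma. Uniform hardness versus randomness
tradeoffs for Arthur--Merlin games. \emph{Comput. Complex.}, 12, 2003.

\bibitem[HLO24]{HLO24} S.~Hirahara, Z.~Lu, and I.~C.~Oliveira. One-way functions and pKt complexity.
In \emph{TCC}, 2024.

\bibitem[HLO26]{HLO26} J.~Hu, Z.~Lu, and I.~C.~Oliveira. Hardness of computing nondeterministic
Kolmogorov complexity. In \emph{CCC}, 2026.

\bibitem[HMO26]{HMO26} J.~Hu, Y.~Manor, and I.~C.~Oliveira. Failure of symmetry of information for
randomized computations. In \emph{STOC}, 2026. ECCC TR26-021.

\bibitem[ILL89]{ILL89} R.~Impagliazzo, L.~Levin, and M.~Luby. Pseudo-random generation from one-way
functions. In \emph{STOC}, 1989.

\bibitem[IW01]{IW01} R.~Impagliazzo and A.~Wigderson. Randomness vs time: Derandomization under a
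uniform assumption. \emph{J. Comput. Syst. Sci.}, 63(4), 2001.

\bibitem[KK26]{KK26} V.~Kabanets and A.~Kolokolova. Kolmogorov's approach to P vs.\ NP: Chain rules
for time-bounded Kolmogorov complexity. In \emph{STOC}, 2026. ECCC TR25-089.

\bibitem[KSW87]{KSW87} J.~K\"obler, U.~Sch\"oning, and K.~Wagner. The difference and truth-table
hierarchies for NP. \emph{RAIRO Theor. Inform. Appl.}, 21(4), 1987.

\bibitem[MV05]{MV05} P.~B.~Miltersen and N.~V.~Vinodchandran. Derandomizing Arthur--Merlin games
using hitting sets. \emph{Comput. Complex.}, 14(3), 2005.

\bibitem[OS17]{OS17} I.~C.~Oliveira and R.~Santhanam. Pseudodeterministic constructions in
subexponential time. In \emph{STOC}, 2017.

\bibitem[Ron04]{Ron04} D.~Ronneburger. \emph{Kolmogorov Complexity and Derandomization}. PhD thesis,
Rutgers University, 2004.

\bibitem[Sha92]{Sha92} A.~Shamir. IP = PSPACE. \emph{J. ACM}, 39(4), 1992.

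\bibitem[She92]{She92} A.~Shen. IP = PSPACE: Simplified proof. \emph{J. ACM}, 39(4), 1992.

\bibitem[SM73]{SM73} L.~Stockmeyer and A.~Meyer. Word problems requiring exponential time. In
\emph{STOC}, 1973.

\bibitem[STV01]{STV01} M.~Sudan, L.~Trevisan, and S.~Vadhan. Pseudorandom generators without the XOR
lemma. \emph{J. Comput. Syst. Sci.}, 62(2), 2001.

\bibitem[Sud97]{Sud97} M.~Sudan. Decoding of Reed Solomon codes beyond the error-correction bound.
\emph{J. Complex.}, 13(1), 1997.

\bibitem[TV00]{TV00} L.~Trevisan and S.~Vadhan. Extracting randomness from samplable distributions.
In \emph{FOCS}, 2000.

\bibitem[TV07]{TV07} L.~Trevisan and S.~Vadhan. Pseudorandomness and average-case complexity via
uniform reductions. \emph{Comput. Complex.}, 16(4), 2007.

\bibitem[ZL70]{ZL70} A.~K.~Zvonkin and L.~A.~Levin. The complexity of finite objects and the
development of the concepts of information and randomness by means of the theory of algorithms.
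\emph{Russian Math. Surveys}, 25(6), 1970.

\end{thebibliography}

\end{document}
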